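\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Partitioning regular graphs into isomorphic induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ando conjectured in the 1990s that the vertices of every cubic graph can be split into two sets inducing isomorphic subgraphs, and this was recently proved. The general form of the problem asks for which pairs $(k,d)$ every large connected $d$-regular graph, of order divisible by $k$, has a partition into $k$ isomorphic induced subgraphs. We answer this for every $k\ge3$: it holds if and only if $d\le 2k$. Without connectivity, the threshold is $2k-1$. The positive results do not need regularity. The proof corrects a symmetric random colouring by local switches, and relies on a Brooks-type theorem for colourings whose monochromatic components are short paths.
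\end{abstract}

\section{Introduction}

A recurring aim in graph colouring is to split the vertex set into a few parts that are simple, or that resemble one another. For instance, Lov\'asz~\cite{Lov} showed in 1966 that a graph of maximum degree at most $2k-1$ can be split into $k$ induced subgraphs of maximum degree at most $1$. In this paper we ask for the strongest kind of resemblance. An \emph{isomorphic $k$-partition} of a graph is a partition of its vertex set into $k$ sets that induce pairwise isomorphic subgraphs. For such a partition to exist, the order of the graph must be divisible by $k$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, this condition suffices when the maximum degree is at most $k-1$, since the parts can then be taken to be independent sets of equal size.

For larger degrees the parts may be forced to contain edges. The best known instance is a conjecture of Ando from the 1990s, that every cubic graph has an isomorphic $2$-partition (see~\cite{AGLM}). Das, Pokrovskiy and Sudakov~\cite{DPS} proved it for large connected cubic graphs. As far as we know, the following general question also goes back to their paper.

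\begin{question}\label{q:main}
For which pairs $(k,d)$ does every large connected $d$-regular graph, whose order is divisible by $k$, have an isomorphic $k$-partition?
\end{question}

We settle this question for all $k\ge3$.

\begin{theorem}\label{thm:connected}
Let $k\ge3$ and $d\ge2$. Every sufficiently large connected $d$-regular graph of order divisible by $k$ has an isomorphic $k$-partition if and only if $d\le 2k$.
\end{theorem}

Earlier work concentrated on two parts. Solganik, Yurov, Mamleev, Iarochkin and Shapko~\cite{SYMIS} recently proved Ando's conjecture in full, so that every $d$-regular graph of even order with $d\le3$ has an isomorphic $2$-partition. They also found a $4$-regular graph on $12$ vertices with no such partition. For each $d\ge5$, Feinsilber~\cite{Fei} constructed connected $d$-regular graphs of every large even order with no isomorphic $2$-partition. Together with Theorem~\ref{thm:connected}, these results answer Question~\ref{q:main} for every pair except $(k,d)=(2,4)$, which we do not resolve.

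If connectivity is dropped, the threshold decreases by one, and we obtain the answer for all pairs. The positive statement for $k=2$ below is the result of~\cite{SYMIS}.

\begin{theorem}\label{thm:all}
Let $k\ge2$ and $d\ge1$. Every sufficiently large $d$-regular graph of order divisible by $k$ has an isomorphic $k$-partition if and only if $d\le 2k-1$.
\end{theorem}

With two parts, regularity is essential (see Section~\ref{sec:conc}). With three or more, only the maximum degree matters.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $n_0$ such that a graph $G$ of order divisible by $k$ has an isomorphic $k$-partition whenever one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $G$ has maximum degree at most $2k$, contains no $K_{2k+1}$, and has a component with at least $n_0$ vertices.
\item $G$ has maximum degree at most $2k-1$ and at least $n_0$ edges.
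\end{enumerate}
\end{theorem}

One ingredient of the proof may be of separate interest. Results of Borodin~\cite{Bor}, Bollob\'as and Manvel~\cite{BM} and Matsumoto~\cite{Mat} show that, for $k\ge2$, a graph of maximum degree at most $2k$ with no $K_{2k+1}$ has a $k$-colouring whose monochromatic components are paths, of unrestricted length. Colourings whose monochromatic components have bounded size, but unrestricted shape, were studied by Alon, Ding, Oporowski and Vertigan~\cite{ADOV} and by Haxell, Szab\'o and Tardos~\cite{HST}. We need both properties at once, much as in Thomassen's theorem~\cite{Tho} on edge-colourings of cubic graphs.

\begin{theorem}\label{thm:paths}
Let $k\ge3$. Every graph of maximum degree at most $2k$ that contains no $K_{2k+1}$ has a $k$-colouring of its vertices in which each monochromatic component is a path on at most $14$ vertices.
\end{theorem}

\section{Notation}

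Graphs are finite and simple unless stated otherwise. We fix $k\ge3$, except where $k=2$ is explicitly allowed, and constants in $O(\cdot)$ depend only on $k$. A \emph{colouring} of $G$ is any map $V(G)\to\Z_k$. A \emph{monochromatic component} is a component of the subgraph induced by a colour class. For a connected graph $F$, we write $c_i(F)$ for the number of components of colour $i$ that are isomorphic to $F$. Thus a colouring is an isomorphic $k$-partition exactly when $c_i(F)$ is independent of $i$ for every $F$.

A \emph{copy} of $F$ in $G$ is a vertex set $A$ with $G[A]\cong F$, and $\ind(F)$ is the number of copies of $F$ in $G$. The path on $t$ vertices is $P_t$. For a vertex set $A$, the set of vertices at distance at most $r$ from $A$ is $B_r(A)$, and $N(A)=B_1(A)\setminus A$.

\section{Proof overview}

We first find a random colouring whose classes are nearly isomorphic, and then remove the error by local recolourings. This scheme was used for cubic graphs by Das, Pokrovskiy and Sudakov~\cite{DPS}, and for edge-colourings of cubic graphs by Kronenberg, Letzter, Pokrovskiy and Yepremyan~\cite{KLPY}. Both papers obtain the random colouring from Thomassen's theorem, and find their gadgets by analysing the neighbourhood of a geodesic. Both steps depend on the graph being cubic, and we replace them.

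\subsection{The approximate result}

A vertex with at most $2k-1$ coloured neighbours can take a colour that appears at most once among them, and doing so never merges two monochromatic components. We colour the graph in this way, at random, in a bounded number of rounds. A vertex that comes after all of its $2k$ neighbours needs extra room. We provide this by first colouring some small, well-separated sets monochromatically. Small pre-coloured pieces with randomised colours also appear in~\cite{KLPY}.

The resulting components have bounded size, but need not be paths. For a graph $F$, the imbalance between the numbers $c_i(F)$ is small compared with $\ind(F)$, provided that $\ind(F)$ exceeds a large constant. The remaining, rare, graphs occupy a bounded part of $G$. We colour this part according to Theorem~\ref{thm:paths}. Short paths are not rare, so no rare graph occurs as a component.

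\subsection{From the approximate to the exact result}

Suppose that all neighbours of a copy $A$ of $F$ have the same colour. Since $k\ge3$, we can recolour $A$ with two other colours without affecting anything outside $A$. This lets us move a component isomorphic to $F$ from one colour to another, or break it into two smaller components.

Surrounding $A$ by one colour creates components that we cannot control. To cancel them, we do it at $k$ places whose surroundings are isomorphic and whose colourings differ by cyclic shifts. This extends the pairs of oppositely coloured balls used in~\cite{DPS}. The number of available places is proportional to $\ind(F)$, which is enough to correct the imbalance of $F$.

Section~\ref{sec:approx} contains the approximate result, and Section~\ref{sec:exact} deduces Theorems~\ref{thm:connected} to~\ref{thm:main}. The pre-coloured sets are constructed in Section~\ref{sec:seeds}, and Theorem~\ref{thm:paths} is proved in Section~\ref{sec:paths}. These last two sections do not depend on the rest of the paper.

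\section{Proof of the approximate version}\label{sec:approx}

The following definition will cover both cases of Theorem~\ref{thm:main}.

\begin{definition}\label{def:rich}
A graph $G$ of maximum degree at most $2k$ is \emph{$m$-rich} if, for some $t\le14$, it has at least $m$ copies of $P_t$, and it has a colouring $\psi$ whose monochromatic components are paths on at most $t$ vertices.
\end{definition}

\begin{definition}\label{def:cyclic}
Let $\chi$ be a colouring of $G$. A tuple $(A_i)_{i\in\Z_k}$ of vertex sets is \emph{$r$-cyclic} if for every $i$ there is an isomorphism $\theta_i\colon G[B_r(A_0)]\to G[B_r(A_i)]$ such that $\theta_i(A_0)=A_i$ and $\chi(\theta_i(v))=\chi(v)+i$ for all $v\in B_r(A_0)$.
\end{definition}

Our aim in this section is the next lemma.

\begin{lemma}\label{lem:approx}
There are $s$ and $\delta>0$, depending only on $k$, with the following property. For every $M$ there is $m$ such that every $m$-rich graph $G$ has a colouring $\chi$ and a family $\cF$ of connected graphs on at most $s$ vertices satisfying the following.
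\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} We have $K_1\in\cF$, and $\ind(F)\ge M$ for all $F\in\cF$. If $F\in\cF$ and $F-v$ is non-empty and connected, then $F-v\in\cF$.
\item\label{A2} Every monochromatic component is isomorphic to a member of $\cF$.
\item\label{A3} $|c_i(F)-c_j(F)|\le3\ind(F)^{2/3}$ for all $F\in\cF$ and $i,j\in\Z_k$.
\item\label{A4} For each $F\in\cF$ one can choose at least $\delta\ind(F)$ tuples of copies of $F$, each of them $(s+2)$-cyclic, so that the balls $B_{s+2}(A)$, over all $F$ and all members $A$ of the chosen tuples, are pairwise disjoint.
\end{enumerate}
\end{lemma}

The random colouring is built on the following structure, which we find in Section~\ref{sec:seeds}.

\begin{lemma}\label{lem:seeds}
There is $C=C(k)$ such that the vertex set of every graph $G$ of maximum degree at most $2k$ can be partitioned into \emph{regions} $R$, each containing a possibly empty \emph{seed} $Y_R\subseteq R$, with these properties.
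\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} Each region has at most $C$ vertices and induces a connected subgraph.
\item\label{R2} Vertices in different seeds are at distance at least $16$.
\item\label{R3} If $Y_R\ne R$, then $G[R\setminus Y_R]$ is connected and contains a vertex $z_R$ with at most two neighbours in $V(G)\setminus Y_R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:approx} using Lemma~\ref{lem:seeds}]
Put
\[
L=(2k+1)(C+1)\qquad\text{and}\qquad s=29kC(2k+1)^L,
\]
and let $\cC$ be the set of isomorphism types of connected graphs on at most $s$ vertices. Take $a_0\ge M$ sufficiently large in terms of $k$, let $a_{i+1}=a_i^2$, and set $m=a_{|\cC|+1}$. Let $G$ be $m$-rich, with $t$ and $\psi$ as in Definition~\ref{def:rich}, and fix regions and seeds as in Lemma~\ref{lem:seeds}. We will often use that each vertex lies in $O(1)$ copies of members of $\cC$.

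\paragraph{Defining $\cF$.}
One of the open intervals $(a_i,a_{i+1})$, with $0\le i\le|\cC|$, contains none of the numbers $\ind(F)$ with $F\in\cC$. Let $a$ be its left endpoint. Then each $F\in\cC$ is either \emph{rare}, meaning that $\ind(F)\le a$, or \emph{frequent}, meaning that $\ind(F)\ge a^2$. Let $\cF$ be the family of frequent graphs.

Suppose that $F$ is frequent and that $F-v$ is non-empty and connected. Every copy of $F$ arises from a copy of $F-v$ by adding one of at most $2ks$ neighbours. Hence $\ind(F-v)\ge a^2/(2ks)>a$, and so $F-v$ is frequent. Also $\ind(P_t)\ge m\ge a^2$. It follows that $P_1,\dots,P_t\in\cF$, and that \ref{A1} holds.

Let $W$ be the union of all regions that meet a copy of a rare graph. Then $|W|=O(a)$, and so
\begin{equation}\label{eq:W}
|W|=O\big(\ind(F)^{1/2}\big)\qquad\text{for every }F\in\cF.
\end{equation}

\paragraph{Defining $\chi$.}
Fix a map $f\colon V(G)\to\{1,\dots,2k+1\}$ that takes different values on adjacent vertices. For $v\in R\setminus Y_R$, let $\rho(v)$ be the distance from $v$ to $z_R$ in $G[R\setminus Y_R]$, and put
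\[
\tau(v)=(2k+1)(C-\rho(v))+f(v).
\]
Then $1\le\tau(v)\le L$, and adjacent vertices have different values of $\tau$. Moreover, every $v\in R\setminus Y_R$ other than $z_R$ has a neighbour $u\in R\setminus Y_R$ with $\tau(u)>\tau(v)$.

In round $0$, colour $W$ according to $\psi$. For each region outside $W$, give all vertices of its seed one uniformly random colour. Each remaining vertex $v$ is coloured in round $\tau(v)$, as follows. It picks a uniformly random ordering of $\Z_k$, and takes the first colour that appears at most once on its previously coloured neighbours. All random choices are independent.

Such a colour always exists. If $v\in R$ and $v\ne z_R$, then $v$ has at most $2k-1$ previously coloured neighbours. If $v=z_R$, then the $k-1\ge2$ colours other than that of $Y_R$ appear on at most two neighbours of $v$ in total. Let $\chi$ be the final colouring.

\begin{claim}
Every outcome $\chi$ satisfies \ref{A2}.
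\end{claim}

\begin{proof}
Consider the partial colouring after round $0$. A monochromatic path that joins two different seeds outside $W$, and has its interior in $W$, would have at least $15$ interior vertices by \ref{R2}. These would lie in one component of $\psi$, which is impossible. So each monochromatic component meets at most one seed outside $W$, and has at most $C+2kC\cdot14\le29kC$ vertices.

In each later round, the new vertices are pairwise non-adjacent, and each has at most one earlier neighbour of its own colour. Thus components never merge, and each grows by a factor of at most $2k+1$ per round. Hence every monochromatic component $K$ of $\chi$ has at most $s$ vertices.

If $K$ were rare, it would lie in $W$, where $\chi=\psi$. It would then be a connected induced subgraph of a component of $\psi$, and hence one of $P_1,\dots,P_t$. But these graphs are frequent.
\end{proof}

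By induction on the rounds, $\chi(v)$ is determined by the colours given in round $0$ and the orderings chosen within distance $L$ of $v$. Two vertices in the same seed are at distance at most $C$. Also, adding a fixed element of $\Z_k$ to all random seed colours and to all entries of the orderings preserves their joint distribution. This gives two properties of $\chi$.
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} The restrictions of $\chi$ to two sets at distance more than $2L+C$ are independent.
\item\label{P2} On a set at distance more than $L$ from $W$, the colourings $\chi$ and $\chi+i$ have the same distribution, for every $i\in\Z_k$.
\end{enumerate}

\paragraph{Choosing well-separated copies.}
Write $B(A)=B_{s+2}(A)$. For a small constant $\gamma=\gamma(k)>0$, we choose a family $\cA_F$ of $\lfloor\gamma\ind(F)\rfloor$ copies of each $F\in\cF$. We require the balls $B(A)$, over all chosen copies $A$, to be pairwise disjoint and at distance more than $L$ from $W$.

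This can be done greedily, treating the graphs $F$ in non-decreasing order of $\ind(F)$. While $F$ is being treated, at most $|\cC|\gamma\ind(F)$ sets have been chosen, and each excludes $O(1)$ copies of $F$. By~\eqref{eq:W}, the set $W$ excludes $O(\ind(F)^{1/2})$ copies. So a further copy is available when $\gamma$ is small and $a_0$ is large.

The \emph{pattern} of a copy $A$ is the isomorphism type of $G[B(A)]$ together with the distinguished set $A$ and the colouring $\chi|_{B(A)}$. The number of possible patterns is at most a constant $\Pi=\Pi(k)$. For a pattern $\pi$, let $\pi+i$ be the pattern obtained by adding $i$ to all colours. Let $X_{F,\pi}$ be the number of sets in $\cA_F$ with pattern $\pi$.

\begin{claim}
With positive probability, \ref{A3} and \ref{A4} hold, where $\delta=\gamma/(4k\Pi)$.
\end{claim}

\begin{proof}
Let $F\in\cF$, and let $X$ be one of the variables $c_i(F)$ or $X_{F,\pi}$. Then $X$ is a sum of indicators indexed by distinct copies $A$ of $F$, and the indicator for $A$ is determined by $\chi|_{B(A)}$. By \ref{P1}, each indicator is correlated with $O(1)$ others, so $X$ has variance $O(\ind(F))$. Chebyshev's inequality gives
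\[
\mathbb P\big(|X-\mathbb EX|>\ind(F)^{2/3}\big)=O\big(\ind(F)^{-1/3}\big)=O\big(a_0^{-2/3}\big).
\]
There are $O(1)$ such variables. So we may fix an outcome in which each of them is within $\ind(F)^{2/3}$ of its mean.

By \ref{P2}, all but $O(|W|)$ copies of $F$ are as likely to be a component of colour $i$ as of colour $j$. By~\eqref{eq:W}, it follows that $|\mathbb Ec_i(F)-\mathbb Ec_j(F)|\le\ind(F)^{2/3}$. This proves \ref{A3}.

For each $F\in\cF$, some pattern $\pi$ has $\mathbb EX_{F,\pi}\ge|\cA_F|/\Pi$. By \ref{P2}, the same holds for every $\pi+i$. Hence $X_{F,\pi+i}\ge\gamma\ind(F)/(2\Pi)$ for all $i$. Repeatedly choose $k$ distinct unused sets $A_i\in\cA_F$, where $A_i$ has pattern $\pi+i$. This produces at least $\lfloor\gamma\ind(F)/(2k\Pi)\rfloor\ge\delta\ind(F)$ tuples, each of which is $(s+2)$-cyclic. So \ref{A4} holds.
\end{proof}

The two claims complete the proof of Lemma~\ref{lem:approx}.
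\end{proof}

\section{Exact solution: proofs of the main theorems}\label{sec:exact}

All corrections are made with a single kind of gadget.

\begin{definition}
Let $F$ be a connected graph and let $i\in\Z_k$. An \emph{$(F,i)$-switch} in a coloured graph is a copy $A$ of $F$ such that all of $A$ has colour $i+1$ and all of $N(A)$ has colour $i$. To \emph{flip} the switch is to recolour all of $A$ with $i+2$. If $|A|\ge2$, to \emph{split} the switch is to recolour one vertex $v\in A$ with $i+2$, where $v$ is chosen so that $G[A]-v$ is connected.
\end{definition}

The colours $i$, $i+1$ and $i+2$ are distinct, so the effect of these operations is confined to $A$.

\begin{observation}\label{obs:switch}
Flipping an $(F,i)$-switch moves one component isomorphic to $F$ from colour $i+1$ to colour $i+2$. Splitting it replaces that component by two components, isomorphic to $F-v$ and $K_1$. In both cases all other monochromatic components are unchanged.
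\end{observation}

\subsection{Balancing the colour classes}

\begin{lemma}\label{lem:exact}
There is $m=m(k)$ such that every $m$-rich graph of order divisible by $k$ has an isomorphic $k$-partition.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:approx}, with $M$ large in terms of $k$, $s$ and $\delta$, to obtain $\chi$, $\cF$ and the tuples in \ref{A4}. We modify $\chi$ in three steps. First we create switches, then we make the total number of components of each type divisible by $k$, and finally we distribute them evenly.

For each chosen tuple $(A_i)_{i\in\Z_k}$ and each $i$, recolour $N(A_i)$ with $i$ and $A_i$ with $i+1$. Call the result $\chi_1$. For every $F\in\cF$ and every $i$, this creates at least $\delta\ind(F)$ $(F,i)$-switches. Their closed neighbourhoods are disjoint, so operating one switch does not affect the others.

\begin{claim}\label{cl:plant}
For every connected graph $H$ and all $j,j'\in\Z_k$, the difference $c_j(H)-c_{j'}(H)$ is the same in $\chi_1$ as in $\chi$.
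\end{claim}

\begin{proof}
Perform the recolourings one at a time. When we reach a set $A$, the colouring of $B_{s+2}(A)$ is still $\chi$, and we change it only on $B_1(A)$. The monochromatic components that avoid $B_2(A)$ are the same before and after this step.

Both before and after the step, every monochromatic component that meets $B_2(A)$ lies in $B_{s+1}(A)$. Otherwise it would contain a path on at least $s+1$ vertices inside $B_{s+2}(A)\setminus B_1(A)$. This path would be monochromatic in $\chi$, contrary to \ref{A2}. Thus the components meeting $B_2(A)$ can be read off from the coloured graph $G[B_{s+2}(A)]$.

Now consider a tuple $(A_i)$, and let $b_j$ be the change in $c_j(H)$ caused by the step at $A_0$. The isomorphism $\theta_i$ of Definition~\ref{def:cyclic} maps $B_r(A_0)$ onto $B_r(A_i)$ for all $r\le s+2$. It adds $i$ to both the old and the new colours. So the step at $A_i$ changes $c_j(H)$ by $b_{j-i}$. The whole tuple therefore changes $c_j(H)$ by $\sum_{i\in\Z_k}b_{j-i}$, which does not depend on $j$.
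\end{proof}

In particular, $\chi_1$ satisfies \ref{A3}, and by \ref{A2} it also satisfies
\begin{equation}\label{eq:outside}
c_0(H)=\dots=c_{k-1}(H)\qquad\text{for every connected graph }H\notin\cF.
\end{equation}
By \ref{A1} and Observation~\ref{obs:switch}, flipping and splitting our switches preserves~\eqref{eq:outside}. Write $c(H)=\sum_i c_i(H)$.

\begin{claim}
By splitting at most $k-1$ switches for each $F\in\cF$, we can obtain a colouring $\chi_2$ in which $k$ divides $c(H)$ for every connected graph $H$.
\end{claim}

\begin{proof}
Treat the graphs in $\cF\setminus\{K_1\}$ from largest to smallest. Splitting an $(F,0)$-switch decreases $c(F)$ by one, and otherwise changes only the counts of graphs with fewer vertices. So at most $k-1$ splits make $c(F)$ divisible by $k$, and later splits do not alter $c(F)$. Together with~\eqref{eq:outside}, this shows that $k$ divides $c(H)$ for all $H\ne K_1$. Since $\sum_H|V(H)|\,c(H)=|V(G)|$ is divisible by $k$, so is $c(K_1)$.
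\end{proof}

Fix $F\in\cF$. We made $O(1)$ splits, so in $\chi_2$ each $c_j(F)$ is within $4\ind(F)^{2/3}$ of the integer $c(F)/k$. These deviations sum to zero, so there are integers $(t_j)_{j\in\Z_k}$ with
\[
t_j-t_{j-1}=c_j(F)-c(F)/k\quad\text{for all }j,\qquad\text{and}\qquad\min_j t_j=0.
\]
As $\ind(F)\ge M$, we have $t_j\le4k\ind(F)^{2/3}\le\delta\ind(F)-k$. We may therefore flip $t_j$ unused $(F,j-1)$-switches for every $j$. The number of components of colour $j$ that are isomorphic to $F$ becomes $c_j(F)-t_j+t_{j-1}=c(F)/k$, and the counts of other graphs do not change. After this has been done for every $F\in\cF$, the colour classes are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:paths}]
By Lemma~\ref{lem:exact}, it suffices to show that $G$ is $(n_0/2)$-rich when $n_0$ is large.

In case (a), take $t=14$ and let $\psi$ be given by Theorem~\ref{thm:paths}. If $n_0>(2k+1)^{12}$, then every vertex of the large component is at distance $13$ from some vertex, and so is an end of an induced $P_{14}$. Hence $\ind(P_{14})\ge n_0/2$.

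In case (b), take $t=2$, so that $\ind(P_t)\ge n_0$. As in~\cite{Lov}, let $\psi$ minimise the number of monochromatic edges. Every vertex has at most one neighbour in some colour, and hence at most one neighbour in its own colour. So all monochromatic components have at most two vertices.
\end{proof}

\subsection{Sharpness of the degree bounds}

Like Feinsilber's examples for two parts~\cite{Fei}, our examples consist of one dense block in an otherwise triangle-free graph. Here we allow $k=2$.

\begin{lemma}\label{lem:sharp}
Let $k\ge2$ and $d\ge2k$. There are arbitrarily large $d$-regular graphs of order divisible by $k$ with no isomorphic $k$-partition. If $d\ge2k+1$, they can be chosen to be connected.
\end{lemma}

\begin{proof}
It suffices to find such graphs containing a clique $K$ on $2k+1$ vertices, with every triangle inside $K$. Indeed, in any $k$-colouring some colour class then contains a triangle. If the classes were isomorphic, $K$ would contain $k$ disjoint triangles, whereas $3k>2k+1$.

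For $d=2k$, take the disjoint union of $K$ and the Cayley graph of $\Z_m$ with generators $\pm1,\pm3,\dots,\pm(2k-1)$, where $m>6k$ and $m\equiv-1\pmod k$. A sum of three generators is an odd integer of absolute value less than $m$, so the Cayley graph has no triangles.

For $d\ge2k+1$, take a connected $d$-regular bipartite graph on $2m$ vertices, where $m$ is large and divisible by $k$. Choose one vertex and $k(d-2k-1)$ edges, all at distance at least $3$ from one another, and delete them. The vertices that now have degree $d-1$ form an independent set $U$ of size
\[
d+2k(d-2k-1)=(2k+1)(d-2k),
\]
and $U$ meets every component. Add $K$, and join each vertex of $U$ to one vertex of $K$, so that each vertex of $K$ receives $d-2k$ new edges. The resulting graph is connected, $d$-regular and of order $2m+2k$. No edge between $U$ and $K$ lies in a triangle.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:connected} and~\ref{thm:all}]
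Necessity follows from Lemma~\ref{lem:sharp}. A connected graph of maximum degree at most $2k$ on more than $2k+1$ vertices contains no $K_{2k+1}$, so Theorem~\ref{thm:main}(a) gives sufficiency in Theorem~\ref{thm:connected}. Sufficiency in Theorem~\ref{thm:all} follows from Theorem~\ref{thm:main}(b) when $k\ge3$. When $k=2$, it follows from \cite[Corollary~9.2]{SYMIS}, by which every $d$-regular graph of even order with $d\le3$ has an isomorphic $2$-partition.
\end{proof}

\section{Regions and seeds (Lemma~\ref{lem:seeds})}\label{sec:seeds}

The difficulty in Lemma~\ref{lem:seeds} is that a seed must contain almost all neighbours of $z_R$ without disconnecting its region. We arrange this by placing it where the region branches in at most two directions. To keep the seeds apart, we use the following result.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
Let $H$ be a graph of maximum degree at most $D$, where $D\ge1$, and let $V_1,\dots,V_r$ be disjoint vertex sets of size at least $2D$. Then $H$ has an independent set containing a vertex from each $V_i$.
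\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:seeds}]
We may assume that $G$ is connected. Let $S$ be a maximal set of vertices at pairwise distance at least $3$. The closed neighbourhoods of the vertices in $S$ are disjoint, and every other vertex has a neighbour in one of them. Assign it to one such neighbourhood. This partitions $V(G)$ into \emph{cells} $X_z$, for $z\in S$. The cell $X_z$ contains $z$ and all its neighbours, and each of its vertices is joined to $z$ by a path of length at most $2$ inside the cell. In particular, $|X_z|\le1+4k^2$.

Let $H$ be the graph on the cells in which two cells are adjacent if their distance in $G$ is at most $15$. Its maximum degree is at most a constant $D=D(k)\ge2$. If there are fewer than $4D$ cells, take $V(G)$ as both the only region and its seed. Otherwise, choose a spanning tree of $H$ in which any two adjacent cells are joined by an edge of $G$.

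Delete edges of this tree for as long as all resulting subtrees have at least $4D$ vertices. Each final subtree has at most $4D^2$ vertices. Indeed, in a larger one, every edge would have exactly one side with at least $4D$ vertices. Orienting each edge towards that side and considering a sink shows that the subtree has at most $1+D(4D-1)$ vertices, a contradiction.

For each subtree, the union of its cells is a region. Thus \ref{R1} holds with $C=4D^2(1+4k^2)$. At least half of the vertices of a tree have degree at most $2$. By Theorem~\ref{thm:haxell}, we can therefore choose from each subtree a cell of degree $1$ or $2$ in that subtree, so that the chosen cells are independent in $H$.

Let $R$ be a region with chosen cell $X_z$. For each edge of the subtree at $X_z$, choose an edge of $G$ between the two corresponding cells, and a shortest path in $G[X_z]$ from its end in $X_z$ to $z$. There are one or two such paths, and each contains at most one neighbour of $z$. Let $Y_R$ consist of the vertices of $X_z$ on none of these paths, and put $z_R=z$.

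Then $z_R$ has at most two neighbours outside $Y_R$. Every other cell of $R$ is connected to one of the paths within $R\setminus Y_R$, by following the subtree. This gives \ref{R3}. Finally, \ref{R2} holds because the seeds lie in the chosen cells.
\end{proof}

\section{Colouring with short paths (Theorem~\ref{thm:paths})}\label{sec:paths}

Throughout this section, $G$ is a counterexample to Theorem~\ref{thm:paths} with the fewest vertices. Then
\begin{equation}\label{eq:cut}
\text{at least three edges leave every non-empty proper subset of }V(G).
\end{equation}
Otherwise we could colour the two sides separately and add a constant to all colours on one side. Each of the at most two crossing edges is monochromatic for just one of the $k\ge3$ constants, so some choice gives the required colouring of $G$.

The proof has three stages. In Stage~I we find a partial colouring whose components have at most two vertices, and show that the uncoloured vertices can be moved independently of one another. Moves of this kind are familiar from proofs of Brooks-type theorems; see Catlin~\cite{Cat} and Rabern~\cite{Rab}. In Stage~II we show that each uncoloured vertex can be eliminated either harmlessly or in two disjoint ways. In Stage~III we choose between these ways so that no cycle or long path is formed.

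\subsection{Stage I: Holes and their territories}

In a partial colouring, call the uncoloured vertices \emph{holes}. The \emph{cost} of a partial colouring is its number of monochromatic edges plus twice its number of holes. A partial colouring is \emph{optimal} if it has minimum cost. It is \emph{extremal} if, among optimal partial colourings, it has the most holes. The \emph{load} of a coloured vertex is the number of its neighbours that are holes or share its colour.

\begin{lemma}\label{lem:optimal}
The following hold in every optimal partial colouring.
\begin{enumerate}[label=\rm(O\arabic*)]
\item\label{O1} Each hole has exactly two neighbours of each colour, and no two holes are adjacent.
\item\label{O2} Each coloured vertex has load at most $2$. If its load is $2$, then it has exactly two neighbours of each colour other than its own.
\item\label{O3} If the colouring is extremal, each monochromatic component has at most two vertices.
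\end{enumerate}
\end{lemma}

\begin{proof}
If a hole had at most one neighbour of some colour, giving it that colour would lower the cost. Since degrees are at most $2k$, this proves \ref{O1}. In particular, colouring any set of holes preserves the cost.

Given a coloured vertex $v$ of load $\ell$, give its colour to all adjacent holes, and then uncolour $v$. The cost changes by $2-\ell$, so $\ell\le2$. If $\ell=2$, then $v$ is now a hole in an optimal partial colouring, and \ref{O1} gives \ref{O2}. Finally, uncolouring a vertex with two neighbours of its own colour would create an extra hole at no cost. This proves \ref{O3}.
\end{proof}

Let $x$ be a hole in an extremal partial colouring, and let $a,b$ be its neighbours of colour $j$. We say that $j$ is \emph{closed} at $x$ if $ab$ is an edge, and \emph{open} otherwise. If $j$ is open, then $a$ and $b$ lie in different monochromatic components, by \ref{O3}. If $j$ is closed, we may give $x$ the colour $j$ and uncolour either one of the two neighbours, say $a$. We call this a \emph{$j$-move} of the hole from $x$ to $a$. It replaces the component $\{a,b\}$ by $\{x,b\}$ and changes no other component. So the result is extremal, and the move can be reversed by another $j$-move.

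Suppose that another hole $x'$ has a move, involving the triangle $\{x',a',b'\}$. By \ref{O2}, neither $a$ nor $b$ is adjacent to $x'$, so the two triangles are disjoint. Hence each move remains available after the other, and the two moves commute. By induction, if two sequences of moves involve disjoint sets of holes, and each can be performed from the same extremal colouring, then they can be performed one after the other.

Fix an extremal partial colouring $\phi$. The \emph{territory} $T$ of a hole of $\phi$ is the set of positions that this hole can reach from $\phi$ by its own moves, including its initial position. A \emph{state} of $T$ is the restriction to $T$ of a partial colouring reached in this way. The graph $G[T]$ is connected, and these moves change colours only within $T$.

We have seen that all holes can be brought to arbitrary positions in their territories simultaneously. By \ref{O1}, distinct territories are therefore disjoint and have no edges between them. Moreover, choosing any state for each territory, and keeping $\phi$ elsewhere, gives an extremal partial colouring. We call these colourings \emph{standard}. The colours of the neighbours of vertices in $T$ depend only on the state of $T$. If a colour is closed at the hole of $T$, then both neighbours of that colour lie in $T$.

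\begin{claim}\label{cl:leave}
In a standard colouring, no monochromatic edge leaves a territory.
\end{claim}

\begin{proof}
Let $v$ belong to a territory $T$. Consider the property that $v$ is either the hole, or lies in a two-vertex monochromatic component contained in $T$. No move changes whether this property holds. It holds when $v$ is the hole, so it holds in every standard colouring.
\end{proof}

Thus the monochromatic components outside the territories are the same in all standard colourings. Call them \emph{fixed}. If $v$ lies in a fixed component, we can bring the holes of all territories adjacent to $v$ next to $v$. So \ref{O2} gives
\begin{equation}\label{eq:load}
(\text{degree of $v$ in its component})+(\text{number of territories adjacent to $v$})\le2.
\end{equation}
Hence a fixed component is adjacent to at most two territories. Call it \emph{shared} if it is adjacent to exactly two. By~\eqref{eq:load}, if a shared component is adjacent to $T$, then exactly one of its vertices has neighbours in $T$.

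\subsection{Stage II: Three types of territory}

An \emph{exit} of a territory $T$ is a state of $T$ together with a colour that is open at its hole. The exit \emph{uses} the two components that contain the neighbours of the hole in that colour.

\begin{lemma}\label{lem:types}
Every territory $T$ is of at least one of the following types.
\begin{enumerate}[label=\rm\textbf{\Roman*.}]
\item It has an exit that uses at most one shared component.
\item It has two exits that together use four distinct shared components.
\item It is a clique on $2k-1$ vertices, some vertex $p\notin T$ is adjacent to all of $T$, and each $x\in T$ has one further neighbour $q_x\notin T$. The vertex $p$ and the vertices $q_x$ lie in $2k$ distinct shared components, all of the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by showing that closed colours force cliques.

\begin{claim}\label{cl:clique}
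Suppose that two distinct colours $i,j$ are closed at the hole in every state of $T$. Then, in every state, the four neighbours of the hole with these colours form a clique.
\end{claim}

\begin{proof}
Start from a state $\sigma$ with hole $v_0$, and let $v_1,w_1$ be its neighbours of colour $i$. Perform $i$-moves and $j$-moves alternately, beginning with the move to $v_1$. In step $r$ the hole moves from $v_{r-1}$ to $v_r$, destroying a component $\{v_r,w_r\}$ and creating $D_r=\{v_{r-1},w_r\}$.

Let $r$ be the first step that destroys a component created in an earlier step, say $D_m$. Such a step exists because $\sigma$ has finitely many components. The steps $m$ and $r$ have the same colour, so $m\le r-2$. The vertex $v_{r-1}$ is adjacent to both vertices of $D_m=\{v_{m-1},w_m\}$. Also, $E=\{v_{r-1},w_{r-1}\}$ is a component of $\sigma$ that is untouched before step $r-1$.

Suppose that $m\ge2$. Just before step $m$, the hole $v_{m-1}$ is adjacent to both vertices of $D_{m-1}$ and to $v_{r-1}\in E$. The components $D_{m-1}$ and $E$ are distinct and have the same colour, contradicting \ref{O1}.

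So $m=1$. Hence $E$ has colour $j$, and both $v_0$ and $w_1$ have a neighbour in $E$. Since $j$ is closed in $\sigma$, the neighbours of $v_0$ of colour $j$ are the two vertices of $E$. The colour $j$ is also closed in the state obtained from $\sigma$ by moving the hole to $w_1$, so $w_1$ is adjacent to both vertices of $E$. Exchanging the roles of $v_1$ and $w_1$ completes the proof.
\end{proof}

If $T$ had no exit, Claim~\ref{cl:clique} would give a $K_{2k+1}$. So $T$ has an exit. Assume that $T$ is of neither type I nor type II. Then every exit uses two shared components, and any two exits use a common component. In particular, all exits have the same colour, which we call red. A \emph{non-red} vertex will mean a coloured vertex whose colour is not red.

Call $x\in T$ a \emph{boundary vertex} if it has a neighbour outside $T$. When the hole is at such a vertex, the colour of any outside neighbour is open. Hence $x$ has exactly two neighbours outside $T$, and they lie in distinct red shared components. Since $T\ne V(G)$, there are at least two boundary vertices by~\eqref{eq:cut}. Their exits use a common component, so some vertex outside $T$ has two neighbours in $T$.

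A \emph{block} is a clique on $2k-2$ vertices of $T$ that is a component of the subgraph induced by all non-red vertices.

\begin{claim}\label{cl:blocks}
In every state, the non-red neighbours of the hole form a block, and every non-red vertex of $T$ lies in a block.
\end{claim}

\begin{proof}
Let $x$ be the hole, and let $K$ consist of $x$ and its non-red neighbours. There are at least two non-red colours, all of them closed in every state. By Claim~\ref{cl:clique}, $K$ is a clique on $2k-1$ vertices of $T$. If we move the hole to $z\in K\setminus\{x\}$, then $K\setminus\{z\}$ accounts for all its non-red neighbours. So all neighbours of $z$ outside $K$ are red, and $K\setminus\{x\}$ is a block.

A red move does not change the set of non-red vertices. Any other move replaces a block $K\setminus\{x\}$ by a block $K\setminus\{z\}$. Thus, for $v\in T$, no move changes whether $v$ is the hole, red, or in a block. Since $v$ is the hole in some state, one of these three alternatives holds in every state.
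\end{proof}

\begin{claim}\label{cl:apex}
If $p\notin T$ has at least two neighbours in $T$, then $T$ is a clique on $2k-1$ vertices, and $p$ is adjacent to all of them.
\end{claim}

\begin{proof}
The vertex $p$ lies in a red shared component. If this component is $\{p\}$, place the hole of its other territory next to $p$. In either case, $p$ now has load $2$ whenever the hole of $T$ is adjacent to $p$.

We show that in such a state, every block $Z$ that meets $N(p)$ is contained in $N(p)$. Suppose that $z\in Z\cap N(p)$ and $z'\in Z\setminus N(p)$. By \ref{O3}, each non-red colour appears twice in $Z$, and any rearrangement of these colours within $Z$ preserves the cost. As $k-1\ge2$, there is an arrangement in which $z$ and $z'$ have different colours. Exchanging these two colours gives a second one. Both are optimal, and $p$ has load $2$ in both. But $p$ cannot have exactly two neighbours of each non-red colour in both, contradicting \ref{O2}.

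Let $x,y$ be distinct neighbours of $p$ in $T$. By Claim~\ref{cl:leave}, a neighbour of $p$ in $T$ is never red. Put the hole at $x$. Then $y$ lies in a block, which is contained in $N(p)$. So $y$ and $p$ have a common neighbour $y'\in T$. Now put the hole at $y$, and let $K$ consist of $y$ and its non-red neighbours. The block $K\setminus\{y\}$ contains $y'$, so $K\subseteq N(p)$.

Every vertex of $K$ is therefore a boundary vertex. It has $2k-2$ neighbours in $K$ and two outside $T$, and hence none in $T\setminus K$. As $G[T]$ is connected, $T=K$.
\end{proof}

So $T$ is a clique on $2k-1$ vertices with a common neighbour $p$, and each $x\in T$ has one other neighbour $q_x\notin T$. Suppose that $q_x=q_y=q$ for some $x\ne y$. By Claim~\ref{cl:apex}, $q$ is adjacent to all of $T$, so at most two edges leave $T\cup\{p,q\}$. This set is not all of $V(G)$, since the component of $p$ is adjacent to another territory. This contradicts~\eqref{eq:cut}. Thus $p$ and the vertices $q_x$ are all distinct. A shared component has at most one vertex adjacent to $T$, so their components are distinct too, and $T$ is of type III.
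\end{proof}

\subsection{Stage III: Filling the holes}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Assign to each territory one type from Lemma~\ref{lem:types}. We give each territory one or two \emph{options}.

A territory of type I has one option, and a territory of type II has two, namely the exits described in the lemma. To take such an option, put the territory in the state of the exit and give the hole the colour of the exit. Call the newly coloured vertex the \emph{connector}.

For a territory $T$ of type III, call $p$ its \emph{apex}, and let $c_T$ be the colour of $p$ in $\phi$. Its two options are two disjoint pairs $\{x,y\}\subseteq T$. To take the option $\{x,y\}$, give $x$ and $y$ the colour $c_T$ and uncolour the rest of $T$. Here the connector is the edge $xy$, and the option \emph{uses} the components of $q_x$ and $q_y$. Different territories have different apexes, by the degree bound.

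\paragraph{Choosing the options.}
Define a multigraph $J$ on the set of all options, with one edge between two options for each shared component that they both use. A shared component is used by at most one option from each of its two territories. Hence $J$ has maximum degree at most $2$, and options of type I have degree at most $1$. The next claim is a simple variant of a transversal result of Haxell, Szab\'o and Tardos~\cite{HST}.

\begin{claim}\label{cl:choose}
One can choose one option for each territory so that every component of the subgraph of $J$ induced by the chosen options is a path on at most three vertices.
\end{claim}

\begin{proof}
Deleting the options of type I from a component of $J$ leaves a path, a cycle (possibly of length two), or nothing. So there is a matching $M$ on the options of types II and III that covers all but at most one of them in each component of $J$. Let $M'$ be the matching that pairs options of the same territory. The union $M\cup M'$ is bipartite. Choose one of its two sides, together with all options of type I. This selects exactly one option for each territory, and exactly one end of each edge of $M$.

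An option of degree $2$ in the chosen subgraph is neither of type I nor covered by $M$. So each component of the chosen subgraph has at most one vertex of degree $2$, and the claim follows.
\end{proof}

\paragraph{Taking the options.}
Start with a standard colouring in which each territory of type I or II is in the state of its chosen exit. Call its monochromatic components outside the territories of type III \emph{pieces}. Now take all the chosen options. For the moment, ignore the edges between each territory of type III and its own apex.

Each connector is joined by monochromatic edges to exactly two pieces, with one edge to each, and its vertices have monochromatic degree $2$. There are no edges between different connectors. A vertex in a piece has at most one neighbour in the connector of each territory. So it has monochromatic degree at most $2$: for a fixed piece this follows from~\eqref{eq:load}, and a piece inside a territory is adjacent to at most one connector.

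Thus every monochromatic component is a path or a cycle that alternates between pieces and connectors. A piece between two connectors is a shared component used by both options, and so gives an edge of $J$. By Claim~\ref{cl:choose}, every monochromatic component is a path with at most three connectors and at most four pieces. It therefore has at most $14$ vertices.

Now uncolour all apexes. Every ignored edge then has an uncoloured end, so the monochromatic components in $G$ itself are paths on at most $14$ vertices.

\paragraph{Completing the colouring.}
The uncoloured vertices are partitioned into cliques $Q_T=(T\cup\{p\})\setminus\{x,y\}$ of size $2k-2$, one for each territory $T$ of type III, where $\{x,y\}$ is its chosen option. We will colour $Q_T$ by using each colour other than $c_T$ twice, so that no edge leaving $Q_T$ is monochromatic. This only adds components with two vertices.

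Call an edge \emph{outer} if it joins the apex of a territory $T$ to a vertex outside $T$. Each apex is incident with at most one outer edge, and so is every other vertex of the cliques $Q_T$. If an edge leaving $Q_T$ is not outer, then its other end is $x$, $y$, or a vertex $q_z$ that is not an apex. That end has colour $c_T$. So it suffices to avoid monochromatic outer edges.

We show by induction on $|\cQ|$ that this can be done for any family $\cQ$ of these cliques, with the cliques outside $\cQ$ left uncoloured. Let $\cQ$ be non-empty, and consider the outer edges that meet no clique outside $\cQ$. Each of them contains an apex lying in a member of $\cQ$, so there are at most $|\cQ|$ of them. Hence some $Q_T\in\cQ$ meets at most two. Colour $\cQ\setminus\{Q_T\}$ by induction. At most two vertices of $Q_T$ now have a forbidden colour besides $c_T$, and each has only one. Since $k-1\ge2$, we can give them permitted colours, and then colour the rest of $Q_T$ so that each colour other than $c_T$ is used twice.

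This completes a colouring of $G$ whose monochromatic components are paths on at most $14$ vertices, contradicting the choice of $G$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have determined, for every $k\ge3$, the degrees for which all large regular graphs, and all large connected regular graphs, have an isomorphic $k$-partition, subject to divisibility. The components in our partitions have size bounded in terms of $k$. Indeed, this holds for $\chi$ by \ref{A2}, the components created in Claim~\ref{cl:plant} lie in balls of bounded size, and operating a switch does not enlarge any component. The parts need not be forests.

Theorem~\ref{thm:main} is false for $k=2$, even for connected graphs of maximum degree $3$. If $(A,B)$ is an isomorphic $2$-partition of $G$, then $|A|=|B|$ and
\[
\sum_{v\in A}d_G(v)=2e(A)+e(A,B)=2e(B)+e(A,B)=\sum_{v\in B}d_G(v).
\]
Take a connected cubic graph, subdivide one edge, and attach a leaf to the new vertex. The resulting graph has even order, and all its vertices but one have degree $3$. So the two degree sums cannot be equal.

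\section{Open problems}

One case of Question~\ref{q:main} remains. Our switches need a third colour, and the obstruction in Lemma~\ref{lem:sharp} is disconnected when $d=2k$, so neither argument applies to it.

\begin{problem}
Does every sufficiently large connected $4$-regular graph of even order have an isomorphic $2$-partition?
\end{problem}

Our value of $n_0$ is very large. For two parts and degree at most $3$, no lower bound on the order is needed~\cite{SYMIS}, and we do not know whether the same is true throughout the range of Theorem~\ref{thm:all}.

\begin{problem}
Let $k\ge3$ and $d\le2k-1$. Does every $d$-regular graph of order divisible by $k$ have an isomorphic $k$-partition?
\end{problem}

Finally, we have not tried to optimise the constant in Theorem~\ref{thm:paths}.

\begin{problem}
For each $k\ge3$, what is the smallest number that can replace $14$ in Theorem~\ref{thm:paths}?
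\end{problem}

\begin{thebibliography}{99}

\bibitem{AGLM} M.~Abreu, J.~Goedgebeur, D.~Labbate and G.~Mazzuoccolo, \emph{Colourings of cubic graphs inducing isomorphic monochromatic subgraphs}, J. Graph Theory \textbf{92} (2019), 415--444.

\bibitem{ADOV} N.~Alon, G.~Ding, B.~Oporowski and D.~Vertigan, \emph{Partitioning into graphs with only small components}, J. Combin. Theory Ser. B \textbf{87} (2003), 231--243.

\bibitem{BM} B.~Bollob\'as and B.~Manvel, \emph{Optimal vertex partitions}, Bull. London Math. Soc. \textbf{11} (1979), 113--116.

\bibitem{Bor} O.~V. Borodin, \emph{On decomposition of graphs into degenerate subgraphs} (in Russian), Diskret. Analiz \textbf{28} (1976), 3--11.

\bibitem{Cat} P.~A. Catlin, \emph{Brooks' graph-coloring theorem and the independence number}, J. Combin. Theory Ser. B \textbf{27} (1979), 42--48.

\bibitem{DPS} S.~Das, A.~Pokrovskiy and B.~Sudakov, \emph{Isomorphic bisections of cubic graphs}, J. Combin. Theory Ser. B \textbf{151} (2021), 465--481.

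\bibitem{Fei} E.~Feinsilber, \emph{Regular graphs without isomorphic bisections}, arXiv:2610.35274 (2026).

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, \emph{Proof of a conjecture of P.~Erd\H{o}s}, Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{Hax} P.~E. Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{HST} P.~Haxell, T.~Szab\'o and G.~Tardos, \emph{Bounded size components---partitions and transversals}, J. Combin. Theory Ser. B \textbf{88} (2003), 281--297.

\bibitem{KLPY} G.~Kronenberg, S.~Letzter, A.~Pokrovskiy and L.~Yepremyan, \emph{Decomposing cubic graphs into isomorphic linear forests}, arXiv:2210.11458 (2022).

\bibitem{Lov} L.~Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.

\bibitem{Mat} M.~Matsumoto, \emph{Bounds for the vertex linear arboricity}, J. Graph Theory \textbf{14} (1990), 117--126.

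\bibitem{Rab} L.~Rabern, \emph{Destroying noncomplete regular components in graph partitions}, J. Graph Theory \textbf{72} (2013), 123--127.

\bibitem{SYMIS} A.~Solganik, E.~Yurov, A.~Mamleev, D.~Iarochkin and D.~Shapko, \emph{Isomorphic linear-forest bisections of cubic graphs with paths of order at most four}, arXiv:2612.17977 (2026).

\bibitem{Tho} C.~Thomassen, \emph{Two-coloring the edges of a cubic graph such that each monochromatic component is a path of length at most 5}, J. Combin. Theory Ser. B \textbf{75} (1999), 100--109.

\end{thebibliography}

\end{document}
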